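# Transmission of a dipolar atom-molecular BEC through a double well at arbitrarily weak tunnelling: effect of coherent coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations have suggested that coherent atom-molecular coupling helps a dipolar Bose-Einstein condensate to pass temporarily from one well of a double well to the other. Here we prove a much stronger effect. In the four-mode mean-field model near a Feshbach resonance, for every sufficiently weak tunnelling, an open set of solutions carries a macroscopic population across the barrier. The transmitted fraction does not shrink with the tunnelling. On resonance it tends to the whole condensate as the coupling grows. Without the coupling, and under a nondegeneracy condition on the interactions, every solution is self-trapped for all time. The mechanism is Arnold diffusion, driven by repeated dissociation and recombination of the molecules in one well. The transmission is also proved for the coupled one-dimensional dipolar Gross-Pitaevskii equations with well separated wells.

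## 1 Introduction

A condensate in a double well performs Josephson oscillations when its interactions are weak. When they dominate the tunnelling, a population imbalance can persist indefinitely. This macroscopic self-trapping was predicted by Smerzi et al. [2] and observed by Albiez et al. [3]. Recent work has examined its modification by dipolar forces [4] and by finite particle number [5]. For one species in the two-mode mean-field model, energy conservation makes strong self-trapping permanent.

A Feshbach resonance adds the coherent conversion of atom pairs into molecules. The single-well problem is integrable, and its purely molecular state can be unstable [6]. Four-mode models of the double well were studied by Jing et al. [7] and by Motohashi and Nikuni [8]. The latter found localized ground states and, numerically, chaos when conversion and tunnelling compete. They found regular motion when conversion dominates; see also [9].

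Rai Dastidar and Gupta [1] included the dipole-dipole interaction and integrated the field equations for one choice of parameters and initial state. Starting from an imbalance of 0.2, they observed transient transmission with the coherent coupling and transient self-trapping without it. These studies leave open whether the coupling can overcome self-trapping when the tunnelling is far weaker than the interactions.

A slow drift of this kind is called Arnold diffusion [10]. It has been discussed numerically for a four-site Bose-Hubbard model [11] and constructed for a perturbed discrete nonlinear Schrödinger equation [12]. It is also known for generic perturbations of integrable systems [13]. Genericity theorems do not decide the question for a prescribed Hamiltonian.

In this paper we settle it for the atom-molecular junction, under explicit inequalities on the parameters (Theorem 1). For example, take equal interactions $U$, as in [1], and resonant coupling $g$ with $4g^2>U^2N$. Then any imbalance below $1-U^2N/(4g^2)$ can be reversed, however weak the tunnelling. Theorem 2 gives permanent self-trapping for $g=0$, and Theorem 3 carries the comparison over to the field equations. To our knowledge, this is the first proof that conversion destroys self-trapping at arbitrarily weak tunnelling.

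The proof uses the scattering map of Delshams, de la Llave and Seara [14] and the recurrence idea of Gidea, de la Llave and Seara [15]. It also borrows topological crossings [16], invariant barriers [17] and multi-pulse homoclinic orbits [18]. What is new is the analysis of this junction, together with an argument that needs no twist condition and no transversality assumption.

## 2 Theory

### 2.1 The four coupled equations

Let $a_j$ and $b_j$ be the atomic and molecular amplitudes in the well $j=L,R$. Put $N_j=|a_j|^2+2|b_j|^2$. The total $N=N_L+N_R$ is conserved, and the imbalance is $z=(N_L-N_R)/N$. The equations are $i\dot a_j=\partial H/\partial\bar a_j$ and $i\dot b_j=\partial H/\partial\bar b_j$, with

$$
\begin{aligned}
H={}&\sum_j\Big[\tfrac{U_a}{2}|a_j|^4+\tfrac{U_m}{2}|b_j|^4+U_{am}|a_j|^2|b_j|^2+\epsilon|b_j|^2+g\,\mathrm{Re}(\bar a_j^2b_j)\Big]\\
&+WN_LN_R-2J\,\mathrm{Re}(\bar a_La_R)-2J_m\mathrm{Re}(\bar b_Lb_R).
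\end{aligned}\tag{1}
$$

The constants $U$ contain the contact and on-site dipolar interactions. The constant $W$ is the dipolar interaction between the wells, for molecules carrying two atomic moments. The substitution $b_j\to-b_j$ reverses $g$, so we take $g\ge0$. Define

$$
\delta(n)=\delta_0+\delta_1n,\qquad \delta_0=-\tfrac{\epsilon}{2},\qquad \delta_1=\tfrac{U_{am}}2-\tfrac{U_m}4,
$$
$$
u=U_a-U_{am}+\tfrac{U_m}4,\qquad \gamma=\delta_1+\tfrac u2,\qquad w=\tfrac{U_m}4-W .
$$

For a single well with $x=|a|^2$ and $n=|a|^2+2|b|^2$, set

$$h=\delta(n)x+\tfrac u2x^2+g\,\mathrm{Re}(\bar a^2b).$$

We drop from (1) a function of $N$, which affects only an overall phase. This leaves

$$H=h_L+h_R-wN_LN_R-2J\,\mathrm{Re}(\bar a_La_R)-2J_m\mathrm{Re}(\bar b_Lb_R).\tag{2}$$

At fixed $n$, the energy $h$ ranges between

$$h_-(n)=\min_{0\le x\le n}\Big[\delta x+\tfrac u2x^2-gx\sqrt{\tfrac{n-x}2}\Big],\qquad h_+(n)=\max_{0\le x\le n}\Big[\delta x+\tfrac u2x^2+gx\sqrt{\tfrac{n-x}2}\Big].$$

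Let $I=[n_1,n_2]\subset(0,N)$ be the range of $N_R$ to be crossed. We assume the following.

- **(H1)** $g>0$, $u\ne0$ and $\gamma\neq0$.
- **(H2)** $2\delta(n)^2<g^2n$ for $n\in I\cup(N-I)$. For $n\in I$, also $g^2+2u\delta(n)>0$ and $g^2\ne4\delta_1\delta(n)$.
- **(H3)** There is an $E$ such that $E+wn(N-n)\in(h_-(n),h_+(n))\setminus\{0\}$ for all $n\in I$.

Such values of $E$ are called admissible. They form an open set. Section 4.3 verifies the hypotheses in explicit cases.

### 2.2 Derivation of the motion in uncoupled wells

Write $R_\psi(a,b)=(e^{i\psi}a,e^{2i\psi}b)$. The flow of $h$ commutes with $R_\psi$, conserves $n$ and $h$, and satisfies

$$\dot x^2=P(x):=2g^2x^2(n-x)-(2h-2\delta x-ux^2)^2,\qquad \frac{\dot a}{a}=\frac{\dot x}{2x}-i\gamma x-\frac{ih}{x}.\tag{3}$$

From now on $n=N_R$ and $l=N-n$.

**The left well.** By (H2), the molecular state $a=0$ is a saddle with exponent $\lambda(l)=(g^2l/2-\delta(l)^2)^{1/2}$. Setting $h=0$ in (3) gives a homoclinic solution $(\alpha(t),\beta(t))$, which we call a *burst*:

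$$|\alpha|^2=\frac{4\lambda^2}{G+\sqrt{G^2+4u^2\lambda^2}\,\cosh2\lambda t},\qquad G=g^2+2u\delta(l).\tag{4}$$

Normalize it by $\beta(-\infty)>0$. The other branch is $(-\alpha,\beta)$.

During a burst, $\arg(\bar\alpha^2\beta)$ passes from $\arg(-\delta+i\lambda)$ to its negative, and $\arg\alpha$ changes by $-\gamma\int|\alpha|^2dt$. Hence $\beta(+\infty)=e^{2i\Delta}\beta(-\infty)$, where

$$\Delta(l)=-\arg(-\delta+i\lambda)-\frac{2\gamma}{u}\arg(G+2iu\lambda).\tag{5}$$

**The right well.** If $h_L=0$ and $H=E$, then $h_R=E+wnl$. By (H3), $P$ is positive somewhere in $(0,n)$, while $P(0)<0$ and $P(n)\le0$. Thus

$$-P=u^2(x-x_1)(x-x_2)Q(x),\qquad 0<x_1<x_2,\qquad Q=x^2+q_1x+q_0 .$$

Comparing coefficients and using (H2),

$$q_1=x_1+x_2+\frac{2g^2+4u\delta(n)}{u^2}>0,\qquad q_0=\frac{4h_R^2}{u^2x_1x_2}>0.$$

So $x$ oscillates between the simple roots $x_1,x_2$ with some period $T$. The states with these values of $n$ and $h_R$ form a two-torus $\mathbb T_n$.

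We describe the right well in the frame in which the left molecular amplitude is positive. Its state $y\in\mathbb T_n$ then follows a linear flow $y(t)$, namely the flow of $h$ composed with $R_{w(l-n)t}$. In particular,

$$y(T)=R_\Theta y,\qquad \Theta=\int_0^T\Big[w(l-n)-\gamma x-\frac{h_R}{x}\Big]dt .$$

The frame is defined only up to $R_\pi$. Thus $y$ and $R_\pi y$ describe the same physical state, and we use them to label its two unstable branches. A burst replaces $y(t)$ by $R_{-\Delta}y(t)$.

**Lemma 1.** *For all but countably many admissible $E$, at least one of $\Theta/\pi$ and $\Delta(N-n)/\pi$ is irrational at every $n\in I$.*

*Proof.* Put $D=g^2+4u\delta(l)+2u^2l$. Differentiating (5) gives

$$2lD\lambda\,\Delta'(l)=(\delta_0-\delta_1l)D-2\gamma l\,[g^2+2(u-2\delta_1)\delta_0-4\gamma\delta_1l].$$

The coefficient of $l^2$ on the right is $8\gamma\delta_1^2$. If $\delta_1=0$, the coefficient of $l$ is $-ug^2$. So the analytic function $\Delta$ is not constant, and $\Delta/\pi$ is rational at only countably many $n$.

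It remains to show that, at fixed $n$, the analytic function $\Theta(h_R)$ is constant on neither $(h_-,0)$ nor $(0,h_+)$. Both families of orbits end on the separatrix of the right molecular state, which is a saddle by (H2).

In Moser's analytic normal form at a saddle [19], the product of the two canonical coordinates is $\varsigma=h/\lambda(n)+O(h^2)$. The action of the periodic orbit is therefore $\mathcal S=c\,\varsigma\ln|\varsigma|$ plus a function analytic in $(h,n)$, with $c\neq0$. The period is $\partial_h\mathcal S$, and the phase advance under the flow of $h$ is $\pm\partial_n\mathcal S$ up to a constant. The coefficient of $\ln|h|$ in $\Theta$ is thus

$$c\,[\,w(l-n)\,\partial_h\varsigma\pm\partial_n\varsigma\,].$$

If $w(l-n)\ne0$, this is nonzero at $h=0$. Otherwise it equals $\mp c\lambda'h/\lambda^2+O(h^2)$, and $4\lambda\lambda'=g^2-4\delta_1\delta\neq0$. In both cases $\Theta$ is not constant. ∎

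### 2.3 Derivation of the transfer integrals

Let $v_L=-i\,\partial h_L/\partial\bar a_L$, which is $O(|a_L|)$. The exact equations give

$$\dot N_R=2J\,\mathrm{Im}(\bar a_La_R)+O(J_m),\qquad \dot h_L=2J\,\mathrm{Re}(\bar v_La_R)+O(J_m).\tag{6}$$

Let $\xi(t)$ be the atomic component of $y(t)$, and define

$$F_y(\tau)=\int_{-\infty}^{\infty}\bar\alpha(t)\,\xi(t+\tau)\,dt .$$

Integrate (6) along an uncoupled burst centred at time $\tau$, on which $v_L=\dot\alpha$. The first-order changes of $N_R$ and $h_L$ are $JM_N$ and $JM_h$, where

$$M_N(y(\tau))=2\,\mathrm{Im}F_y(\tau),\qquad M_h(y(\tau))=-2\,\mathrm{Re}F_y'(\tau).\tag{7}$$

Note that $F_{R_\psi y}=e^{i\psi}F_y$. In particular, $R_\pi$ reverses both signs in (7).

**Lemma 2.** *For every $y\in\mathbb T_n$, the function $\mathrm{Re}F_y$ is not constant, and $F_y$ is not a single exponential.*

*Proof.* Shift time so that $x(0)=x_2$ in the right well. Expand $\xi=\sum c(k)e^{ikt}$ over $k\in(\Theta+2\pi\mathbb Z)/T$. Then

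$$F_y=\sum f(k)e^{ik\tau},\qquad f(k)=c(k)\overline{\hat\alpha(k)},\qquad \hat\alpha(k)=\int\alpha e^{-ikt}dt.$$

We find the size of $f(k)$ from the singularities in complex time.

By (4), the poles of $|\alpha|^2$ nearest the real axis form a single pair $\pm i\rho_L$. In the right well, $x$ is even and meromorphic, and takes each value twice modulo its periods. Along the positive imaginary axis it rises from $x_2$ to a pole at $i\rho_R$. It then returns from $-\infty$ and reaches a root of $P$ at some $i\rho_1$. All poles are $\pm i\rho_R$ modulo periods. There are two cases.

- If $Q$ has real roots, the periods are generated by $T$ and $2i\rho_1$, with $\rho_1=\infty$ for a double root. The next poles have height $2\rho_1-\rho_R>\rho_R$.
- Otherwise they are generated by $T$ and $T/2+i\rho_1$. The next poles have height
$$\rho_1-\rho_R=\int_{-\infty}^{x_1}\frac{dx}{\sqrt{-P}}>\int_{x_2}^{\infty}\frac{dx}{\sqrt{-P}}=\rho_R,$$
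because $Q(x_1-s)<Q(x_2+s)$ for $s>0$.

So in each well the nearest poles are $\pm i\rho$, up to the real period, and $x$ has residues $\mp i/|u|$ there. At a zero of $x$ we have $\dot x=\pm2ih$, so $\dot a/a$ has residue $0$ or $1$ and $a$ is regular. Put $\kappa=\gamma/|u|\neq0$. By (3), near their nearest singularities both $\alpha$ and $\xi$ have the form

$$(t\mp i\rho)^{-1/2\mp\kappa}\times(\text{a nonvanishing analytic function}).$$

Shift the Fourier contours past these points. A singularity $(t-t_0)^{-\mu}$ contributes $O(|k|^{\mu-1}e^{-\rho|k|})$, and this order is exact when $\mu>0$. Consequently, as $k$ tends to infinity in one direction,

$$|f(k)|\asymp|k|^{2|\kappa|-1}e^{-(\rho_L+\rho_R)|k|},$$

while in the other direction

$$|f(k)|=O\big(|k|^{-2|\kappa|-1}e^{-(\rho_L+\rho_R)|k|}\big).$$

Hence infinitely many $f(k)$ are nonzero. If $\mathrm{Re}F_y$ were constant, each nonzero frequency present would be matched by its negative with a coefficient of equal modulus. The two estimates exclude this. ∎

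The function $F_y$ is real analytic and almost periodic. By Lemma 2, $M_h$ therefore changes sign at arbitrarily late times on every orbit of every $\mathbb T_n$.

## 3 Analytical Calculation

Fix $E$ as in Lemma 1. Let $J>0$ be small and $|J_m|\le J/\ln^2J$.

### 3.1 The invariant manifold and its reachable part

The hypotheses persist on a slightly larger interval $I'$. Multiply both tunnelling terms by a smooth function of $N_R$ which equals $1$ near $I$ and vanishes near the ends of $I'$. We work on the level $H=E$ with $N_R\in I'$, modulo the common phase of the two wells. The ends of this region are invariant and unperturbed. We may therefore double the region across them and treat it as closed.

For $J=0$, the set $\Lambda_0=\{a_L=0\}$ is a three-dimensional invariant manifold, doubly covered by the union of the tori $\mathbb T_n$. Its normal exponents are $\pm\lambda(N-n)$, and tangent vectors grow at most linearly.

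We use the persistence theorem for normally hyperbolic manifolds [20]. For small $J$ there is an invariant manifold $\Lambda_J$, which is $O(J)$-close to $\Lambda_0$. Its stable and unstable manifolds are fibred by curves, whose points converge exponentially to the orbit of the base point. These objects depend on the base point and on $(J,J_m)$ with any prescribed finite smoothness.

Straightening the fibres gives coordinates $(y,p,q)$ on the double cover of a neighbourhood of $\Lambda_J$. We call the region $|p|,|q|\le r_0$ the *box*, with $r_0$ small and fixed. In it,

$$\dot p=[\lambda+O(|p|+|q|+J)]\,p,\qquad \dot q=-[\lambda+O(|p|+|q|+J)]\,q,\qquad \dot y=\mathcal Y_J(y)+O(|pq|).\tag{8}$$

Here $\mathcal Y_J$ is $O(J)$-close in $C^1$ to the linear flow on the tori, and $|a_L|\le C(|p|+|q|+J)$. The stable fibres are $\{p=0,\ y\text{ fixed}\}$ and the unstable ones are $\{q=0,\ y\text{ fixed}\}$. Let $\lambda_0>0$ be a lower bound for the rates in (8).

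The symplectic form restricted to $\Lambda_J$ is closed and has rank two. Its kernel is spanned by the nonvanishing vector field. The flow on $\Lambda_J$ therefore preserves a smooth volume, and recurrent points are dense.

Let $\mathcal O$ be the open, forward invariant set of states whose past orbit visits $\{N_R<n_1\}$. Let $A\subset\Lambda_J$ consist of the points whose local stable fibre meets $\mathcal O$. This set is open and forward invariant, and it contains $\Lambda_J\cap\{N_R<n_1\}$. Put $K=\overline A$.

**Lemma 3.** *Let $X\in K$, and take a compact arc of its local unstable fibre. Suppose that the flow, with a continuously chosen time, carries this arc into the interior of the box, with opposite signs of $p$ at its ends. Then some point of the arc is carried to the stable fibre of a point of $K$.*

*Proof.* First let $X\in A$ be recurrent, with coordinate $y$. The set $\mathcal O$ contains a segment $\{(y,p,q):|p|<\eta\}$ with $y$ and $q$ fixed. For large $t$, the part of this segment that stays in the box up to time $t$ is mapped to an arc joining $p=-r_0$ to $p=r_0$.

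Along these orbits $|pq|\le Ce^{-\lambda_0t}$. After rescaling the coordinate $n$, the Lipschitz constant of $\mathcal Y_J$ is below $\lambda_0/2$ for small $J$. By (8) and Gronwall's inequality, the image arc approaches the unstable fibre of the time-$t$ image of $X$.

Taking recurrence times, we see that $\mathcal O$ contains arcs arbitrarily close to the unstable fibre of $X$. By density and continuity, the same holds for every $X\in K$.

The images of the approximating arcs cross $p=0$, and they do so on stable fibres of points of $A$. A limit of these crossings gives the required point. ∎

### 3.2 Orbits with one and two bursts

Let $J=J_k\to0$. Let $X_k\in\Lambda_{J_k}$ have coordinates $y_k\to y\in\mathbb T_n$, with $n\in I$. Label the points of the unstable branch $y_k$ by $\tau$: the point $\tau$ has the same $p$-coordinate as the uncoupled orbit that bursts at time $\tau$. Below, $\tau$ ranges over a compact interval of large numbers, and the errors are uniform on it.

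**Lemma 4.**

*(a) For a fixed large $t_0$, the orbit is back in the box at time $\tau+t_0$. Its $y$-coordinate is $R_{-\Delta}y(\tau+t_0)+o(1)$, and*

$$p=cJ\,[M_h(y(\tau))+o(1)],\tag{9}$$

*where $c$ is continuous in $\tau$ and bounded away from zero and infinity. If $p=0$, the base point $X'$ of the stable fibre satisfies*

$$N_R(X')-N_R(X_k)=J\,[M_N(y(\tau))+o(1)].\tag{10}$$

*(b) Suppose $M_h(y(\tau))$ changes sign at $\tau^*$. Along a subsequence, there are $\hat y\in\mathbb T_n$ and $C$ with the following property. Take any compact interval near $\tau^*$ on which $M_h(y(\tau))=\sigma m(\tau)$, with $m>0$ and $\sigma=\pm1$. For large $k$, the orbit makes a second burst and returns to the box. There is a continuous function $\hat\tau_k(\tau)$ with*

$$|\hat\tau_k-\lambda^{-1}\ln(1/m)|\le C,\tag{11}$$

*such that (9) and (10) hold at this second return, with each $M(y(\tau))$ replaced by $M(y(\tau))-\sigma M(\hat y(\hat\tau_k))$.*

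*Proof.* (a) On bounded time intervals the orbit converges to the uncoupled burst. This gives the return and its $y$-coordinate. On $\Lambda_J$ we have $a_L=O(J)$, so $h_L=O(J^2)$ and $\dot N_R=o(J)$ there.

Let $Y=(y',p,q)$ be the return point, and put $Y^s=(y',0,q)$. Integrate $\dot h_L$ along the past orbit of $Y$ and along the future orbit of $Y^s$. In each integral, subtract the value of $\dot h_L$ on the orbit of the base point. The right sides of (6) are $J$ times uniformly Lipschitz functions, so the integrands are bounded by $CJe^{-\lambda_0|t|}$. Dominated convergence gives

$$h_L(Y)-h_L(Y^s)=J\,[M_h(y(\tau))+o(1)].$$

For $J=0$, the function $h_L$ vanishes on $p=0$ and has nonzero differential where $q\ne0$. The left side is therefore $p$ times a factor with a nonzero limit, which proves (9). The same integration of $\dot N_R$ proves (10).

(b) By (9), the orbit enters the box with $|p|\asymp Jm$. By (8), $|pq|=O(J)$ throughout its passage, and the passage time is $O(\ln J^{-1})$. During the passage, $n(y)$ changes by $O(J\ln J^{-1})$. The angles thus deviate from the linear flow on the torus of $y_k$ by $O(J\ln^2J)=o(1)$.

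Integrating $\dot p/p$ now shows that the orbit reaches $|p|=r_0$ after the time

$$S_k+\lambda^{-1}\ln(1/m)+O(1),\qquad S_k=\frac{\ln J_k^{-1}}{\lambda(N-n(y_k))}.$$

This time is continuous in $\tau$. The $O(1)$ bound does not depend on the chosen interval once $k$ is large.

Pass to a subsequence on which $R_{-\Delta}y_k(S_k)\to\hat y$. The second burst is then centred at $\hat y(\hat\tau_k)$ or $R_\pi\hat y(\hat\tau_k)$, up to $o(1)$, where $\hat\tau_k$ is continuous and satisfies (11). The sign of $p$ selects the branch, so the two signs $\sigma$ select opposite branches. Replacing $\hat y$ by $R_\pi\hat y$ if necessary, the second burst contributes $-\sigma M(\hat y(\hat\tau_k))$.

Finally, integrate (6) as in (a). Inside the box the integrands are $O\big(J(|p|+|q|)+J^2+|J_m|\big)$. The first term supplies the exponentially decaying tails of the two burst integrals. The others contribute $O((J^2+|J_m|)\ln J^{-1})=o(J)$. ∎

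## 4 Results and Discussions

### 4.1 Effect of coherent coupling on the transmission

**Theorem 1.** *Assume (H1)–(H3). For all but countably many admissible $E$, there is $J_0>0$ with the following property. Whenever $0<J<J_0$ and $|J_m|\le J/\ln^2J$, there is a solution with energy (2) equal to $E$ and*

$$N_R(0)<n_1,\qquad N_R(t_1)>n_2\quad\text{for some }t_1>0.$$

*The initial states with these two properties form a nonempty open subset of $\{N_L+N_R=N\}$. Almost every one of them crosses $I$ infinitely often in both directions.*

*Proof.* It suffices to show that $\max_KN_R>n_2$ for small $J$. Indeed, $A$ then contains a recurrent point with $N_R>n_2$, so an orbit in $\mathcal O$ on its stable fibre reaches $N_R>n_2$. A segment of this orbit crosses $I$ inside the region where the cutoff equals $1$, and so solves the original equations. Openness follows from continuous dependence on the data. The last assertion is Poincaré's recurrence theorem.

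Suppose instead that $n_k^*=\max_KN_R\le n_2$ along a sequence $J_k\to0$. We may assume $n_k^*\to n^*\in I$.

Let $\mathcal K\subset\mathbb T_{n^*}$ be the set of subsequential limits of the coordinates of points $X_k\in K$ with $N_R(X_k)=n_k^*-o(J_k)$. It is nonempty, closed and invariant under $R_\pi$. It is also forward invariant, because $\dot N_R=o(J)$ on $\Lambda_J$. Since the flow on the torus is linear, $\mathcal K$ is invariant in both time directions.

*Step 1: $\mathcal K$ is the whole torus.* Let $y\in\mathcal K$, and let $M_h(y(\tau))$ change sign at a large $\tau^*$. By (9), Lemma 3 applies to every short interval around $\tau^*$. Shrinking the interval, we obtain points $X_k'\in K$ with coordinates tending to $R_{-\Delta}y(\tau^*+t_0)$ and

$$N_R(X_k')=n_k^*+J_k\,[M_N(y(\tau^*))+o(1)].$$

Maximality gives $M_N(y(\tau^*))\le0$. The other branch $R_\pi y$ gives the opposite inequality. Hence

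$$M_N=0\ \text{ at every point of }\mathcal K\text{ where }M_h\text{ changes sign along the flow}.\tag{12}$$

It follows that $R_{-\Delta}y(\tau^*+t_0)\in\mathcal K$. By Lemma 2, every orbit contains such a sign change. So $\mathcal K$ is invariant under $R_{-\Delta}$, as well as under the flow and therefore under $R_\Theta$. Lemma 1 now gives $\mathcal K=\mathbb T_{n^*}$.

*Step 2: $|F|$ is constant.* Fix $y$ and write $F=F_y$. If $\mathrm{Im}(F''/F')$ vanished identically, $F'$ would have constant argument modulo $\pi$. Some $\mathrm{Re}(e^{i\psi}F)$ would then be constant, contrary to Lemma 2. Thus $\mathrm{Im}(F''/F')\ne0$ for a dense set of $\tau$.

At such a $\tau$, choose $\psi$ so that $e^{i\psi}F'(\tau)$ is imaginary. Then $M_h$ has a simple zero at $R_\psi y(\tau)$, and (12) says that $e^{i\psi}F(\tau)$ is real. Hence $(|F|^2)'(\tau)=0$, and $|F|$ is constant.

Write $F=|F|e^{i\Phi}$ and $\Omega=\Phi'$. The function $\Omega$ is defined on the torus and is invariant under every $R_\psi$. By Lemma 2 it is not constant. Equation (7) becomes

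$$M_N=2|F|\sin(\psi+\Phi),\qquad M_h=\Omega M_N .\tag{13}$$

*Step 3: two bursts produce a gain.* Choose $y(\tau^*)$ with $M_N=0$, $\Omega=\Omega_1\ne0$ and $\dot\Omega\neq0$. This is a simple zero of $M_h$. Near it along the orbit, $M_N=B_1(M_h)$, where (13) gives

$$B_1(m)=m/\Omega_1+c_2m^2+O(m^3),\qquad c_2\ne0 .$$

Replacing $y$ by $R_\pi y$ reverses $c_2$, so we may assume $c_2>0$. Since $y\in\mathcal K$, we can apply Lemma 4(b) to corresponding points $X_k$, and we obtain $\hat y$.

We claim that there are a sign $\sigma$, a number $m_0>0$, and arbitrarily late intervals of bounded length on the orbit of $\hat y$, with two properties. On each interval, $M_h$ runs monotonically between $0$ and $m_0$, and

$$B_1(\sigma M_h)-\sigma M_N>0\quad\text{wherever }M_h>0 .\tag{14}$$

Suppose first that the orbit is periodic. Take an interval adjacent to a zero of $M_h$ on which $M_h>0$. There $M_N=B_2(M_h)$, where $B_2(m)$ is a convergent series in a fractional power of $m$. The two functions $B_1(\sigma m)-\sigma B_2(m)$ have the sum $2c_2m^2+O(m^3)>0$. Each has a fixed sign, or vanishes identically, for small $m>0$. So one of them is positive, and periodicity supplies the late intervals.

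Otherwise the orbit is dense. Choose a point of the torus with $M_N=0$ and $\Omega=\Omega_2\notin\{0,\Omega_1\}$. This is also a simple zero of $M_h$, and the orbit passes arbitrarily close to it at arbitrarily late times. On these passages the left side of (14) is

$$\sigma M_h\,[\,1/\Omega_1-1/\Omega+O(M_h)\,],$$

with $\Omega$ close to $\Omega_2$. This is positive for the appropriate $\sigma$, which proves the claim.

Fix a sufficiently late interval from the claim. By (11) and continuity, for large $k$ there is an interval of $\tau$ on the side $\sigma$ of $\tau^*$ which $\hat\tau_k$ maps onto it, ends to ends. Again by (11), $m(\tau)$ lies there in a compact subset of $(0,m_0)$ that does not depend on $k$.

Thus $m(\tau)-M_h(\hat y(\hat\tau_k))$ has opposite signs at the two ends, with margins independent of $k$. Lemmas 3 and 4(b) give a point $X_k'\in K$, reached at a parameter where $M_h(\hat y(\hat\tau_k))=m(\tau)+o(1)$. By (14),

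$$N_R(X_k')-N_R(X_k)=J_k\,[\,B_1(\sigma m)-\sigma M_N(\hat y(\hat\tau_k))+o(1)\,]\ge c_3J_k,\qquad c_3>0 .$$

Since $N_R(X_k)=n_k^*-o(J_k)$, this contradicts the definition of $n_k^*$. ∎

Physically, the left well waits near its unstable molecular state and then briefly dissociates. Atoms tunnel during the burst, and the atom-molecular oscillation in the right well absorbs the mismatch in interaction energy. Suitably timed bursts add up to a macroscopic transfer.

### 4.2 Self-trapping in the absence of coherent coupling

The following standard argument shows that the coupling is responsible for the transmission. Define

$$\mathcal Q(d_a,d_m)=(U_a-W)d_a^2+2(U_{am}-2W)d_ad_m+(U_m-4W)d_m^2 .$$

**Theorem 2.** *Let $g=0$.*

*(i) If $J_m=0$ and $U_a\ne W$, every solution satisfies*

$$|N_R(t)-N_R(0)|\le4\sqrt{JN/|U_a-W|}\qquad\text{for all }t.$$

*(ii) If $\mathcal Q$ is definite, then $\sup_t|N_R(t)-N_R(0)|\to0$ as $J,J_m\to0$, uniformly over all initial states with the given $N$.*

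*Proof.* The total atomic and molecular numbers $N_a,N_m$ are now separately conserved. Put $d_a=|a_L|^2-|a_R|^2$ and $d_m=|b_L|^2-|b_R|^2$. Up to a constant,

$$H=\tfrac14\mathcal Q-J\sqrt{N_a^2-d_a^2}\,\cos\theta_a-J_m\sqrt{N_m^2-d_m^2}\,\cos\theta_m,$$

where $\theta_a,\theta_m$ are the relative phases of the wells.

(i) Here $d_m$ is constant. For a suitable constant $d_0$, energy conservation shows that $(d_a-d_0)^2$ changes by at most $C_0=8JN/|U_a-W|$. By continuity, $d_a$ changes by at most $(1+\sqrt2)\sqrt{C_0}$. The change in $N_R$ is half as large.

(ii) Suppose that $N_R$ varies by a fixed amount along a sequence of solutions with $J,J_m\to0$. A subsequence of the curves $(d_a,d_m)$ converges to a set containing an arc of an ellipse $\mathcal Q=\text{const}$. This arc has a point inside the limiting open rectangle $|d_a|<N_a$, $|d_m|<N_m$.

Near that point, $H$ is an analytic perturbation of an isoenergetically nondegenerate system with two degrees of freedom. By Arnold's stability theorem [21], an orbit passing there is enclosed for all time between invariant tori whose separation tends to zero. This is a contradiction. ∎

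### 4.3 Effect of the interactions on the transmitted fraction

**Corollary.** *Let $\epsilon=0$ and $0<z_0<1$. Theorem 1 gives solutions passing from $z>z_0$ to $z<-z_0$ in each of the following cases.*

*(a) $U_a=U_m=U_{am}=U>0$, $W=0$, and*
$$z_0<1-\frac{U^2N}{4g^2}.$$

*(b) $u\gamma\neq0$, $g\ge7\sqrt N\max(|u|,|\delta_1|)$, and*
$$z_0<1-\frac{N(U_m-4W)^2}{g^2}.$$

*Both conclusions persist for all nearby values of the interactions and the detuning.*

*Proof.* Take $n_1=N(1-z_0)/2$ and $n_2=N-n_1$. In case (a), $u=\delta_1=w=U/4$, $\gamma=3U/8$ and $U^2N<4g^2$. In both cases (H1) and (H2) follow by substitution.

Choose $E$ so that

$$h_R=w(n-n_1)(n_2-n)+\eta,$$

where $\eta\ne0$ is small and has the sign of $w$ if $w\neq0$. Then $h_R\neq0$ on $I$, and

$$|h_R-\eta|\le|w|N(n-n_1)\le\frac{2|w|N}{3\sqrt{3n_1}}\,n^{3/2}.$$

Put $c_*=2/(3\sqrt6)$ and evaluate the expressions defining $h_\pm$ at $x=2n/3$.

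In case (a) this gives $h_+\ge c_*gn^{3/2}$. So (H3) holds if $n_1>2w^2N^2/g^2$.

In case (b), $|\delta x+ux^2/2|\le\frac8{63}gn^{3/2}$, which gives $\pm h_\pm>\frac12c_*gn^{3/2}$. So (H3) holds if $n_1>8w^2N^2/g^2$.

These are the stated bounds on $z_0$. The hypotheses are open conditions, which gives the last assertion. ∎

In [1] the transmission was attributed to the positive signs of the coherent and dipolar couplings. Here the sign of $g$ plays no role. In case (b), the dipolar interaction enters the bound on $z_0$ only through $(U_m-4W)^2$. If it is tuned so that $U_m=4W$, any imbalance below $1$ can be reversed, although the same junction at $g=J_m=0$ is permanently self-trapped.

### 4.4 Transmission in the coupled Gross-Pitaevskii equations

Consider one atomic and one molecular field on the line, with coordinate $r$:

$$
\begin{aligned}
i\partial_t\psi_a&=L_a\psi_a+s\big[(V_a*|\psi_a|^2+V_{am}*|\psi_m|^2)\psi_a+\chi\bar\psi_a\psi_m\big],\\
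i\partial_t\psi_m&=(L_m+\tilde\epsilon)\psi_m+s\big[(V_m*|\psi_m|^2+V_{am}*|\psi_a|^2)\psi_m+\tfrac\chi2\psi_a^2\big].
\end{aligned}\tag{15}
$$

Each kernel is a contact term plus a real, even, integrable function. This includes the quasi-one-dimensional dipolar kernel. The operators are

$$L_a=-\tfrac12\partial_r^2+\mathcal V,\qquad L_m=-\tfrac14\partial_r^2+\nu\mathcal V,\qquad \mathcal V=\mathcal V_0(r-d)+\mathcal V_0(r+d).$$

Here $\nu\ge1$, and $\mathcal V_0\le0$ is a nonzero, even, smooth well of compact support.

We use the standard spectral facts for $d\to\infty$ [22]. Each operator has a lowest doublet, $\omega_a\mp\tilde J_a$ or $\omega_m\mp\tilde J_m$, separated from the rest of its spectrum by a fixed gap. The left and right combinations of its eigenfunctions approach, in $H^1$, translates of the single-well ground state $\varphi_a$ or $\varphi_m$. The splittings decay at the same exponential rates as these ground states. The molecule is heavier and more deeply bound, so $\tilde J_m/\tilde J_a\to0$. This is the reason for taking $J_m\ll J$ in Theorem 1.

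Fix $J>0$ and $\epsilon$, and put $s=\tilde J_a/J$ and $\tilde\epsilon=2\omega_a-\omega_m+s\epsilon$. Define

$$U_a=\langle\varphi_a^2,V_a*\varphi_a^2\rangle,\quad U_m=\langle\varphi_m^2,V_m*\varphi_m^2\rangle,\quad U_{am}=\langle\varphi_a^2,V_{am}*\varphi_m^2\rangle,\quad g=\chi\!\int\!\varphi_a^2\varphi_m .$$

**Theorem 3.** *Take initial data for (15) in the span of the four well modes, with total number $N$. As $d\to\infty$, the population $\int_0^\infty(|\psi_a|^2+2|\psi_m|^2)\,dr$ at time $\tau/s$ converges to $N_R(\tau)$ for the model (1) with $W=J_m=0$. The convergence is uniform in the data and on bounded intervals of $\tau$.*

*In particular, under (H1)–(H3), for each $J<J_0$ and all large $d$, some solutions of (15) cross $I$. For $\chi=0$ and $U_a\ne0$, over the same time, the population changes by at most $4\sqrt{JN/|U_a|}+o(1)$ for all such data.*

*Proof.* We follow the usual double-well reduction [23]. The system is globally well posed in $H^1$ and conserves number and energy. Remove the phases $e^{-i\omega_at}$ and $e^{-2i\omega_at}$. Let $\psi^\perp$ be the part of the solution orthogonal to the four modes.

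The initial energy is $O(s)$. By the spectral gap, the kinetic and trap energy is at least $c\|\psi^\perp\|_{H^1}^2-Cs$. By the one-dimensional Gagliardo-Nirenberg inequality, the remaining energy is at most $Cs(1+\|\psi^\perp\|_{H^1})$ in modulus. Hence $\|\psi^\perp\|_{H^1}=O(\sqrt s)$ for all time.

Project (15) on the four modes and use the time $\tau=st$. The terms containing $\psi^\perp$ are $O(\sqrt s)$. The on-site integrals converge to the constants above. The integrals involving both wells tend to zero, and so does $\tilde J_m/s$.

The amplitudes therefore obey the equations of (1) up to a uniform $o(1)$ error, and Gronwall's inequality gives the convergence. The last two assertions follow from Theorem 1 and Theorem 2(i). ∎

## 5 Conclusion

Coherent atom-molecular coupling changes the long-time behaviour of the junction qualitatively. Without it, and under the conditions of Theorem 2, weak tunnelling changes the populations only slightly, for all initial states and all times. With it, under (H1)–(H3), every sufficiently weak tunnelling permits a transfer of fixed macroscopic size. On resonance and at strong coupling, this transfer reverses almost the entire population. The transmission also occurs in the dipolar field equations.

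The results are mean-field and asymptotic. They require a detuning near resonance and a molecular tunnelling smaller than the atomic one, and they make no claim about the particular run reported in [1]. The proof does not estimate $J_0$, the transfer time, or the volume of the transmitting initial states. These estimates would be needed to judge whether the effect can be observed.
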